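\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}[2]{\langle #1,#2\rangle_{u,v}}

\begin{document}

\title[The $q$-FKG inequality without induction]
{A proof of the $q$-FKG inequality \\ without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a log-supermodular weight on a finite distributive lattice $L$.
Bj\"orner showed that the FKG inequality for $\mu$ holds coefficient by
coefficient when each $x\in L$ is marked with $q^{\mathrm{rank}(x)}$.
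We give a short proof that assumes no correlation inequality and uses no
induction. A four-function form of the statement is trivially true up to a
constant factor. Whenever it is true with a factor $c$, it is also true with
the factor $\sqrt{c}$. Hence no factor is needed.

The Ahlswede--Daykin four functions theorem and its polynomial versions come out
of the same proof.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $L$ is a finite distributive lattice, $r$ is its rank function, and
$\R^+$ is the set of nonnegative reals. A weight $\mu:L\to\R^+$ is
{\em log-supermodular} when
$$\mu(x)\mu(y)\le\mu(x\vee y)\mu(x\wedge y)\qquad (x,y\in L).$$
We call two weakly monotone functions on $L$ {\em comonotone} when they are
monotone in the same direction, and {\em countermonotone} when the directions
are opposite. To $k:L\to\R^+$ we attach the polynomial
$$E_\mu(k;q)\defeq\sum_{x\in L}k(x)\,\mu(x)\,q^{r(x)} .$$
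The notation $P\ll Q$ says that the polynomial $Q-P$ has no negative coefficient.

Our subject is this theorem of Bj\"orner \cite[Theorem 2.1]{Bjo}.

\begin{thm}[$q$-FKG inequality]\label{qfkg}
If $\mu:L\to\R^+$ is log-supermodular and $g,h:L\to\R^+$ are comonotone, then
$$E_\mu(g;q)\cdot E_\mu(h;q)\ \ll\ E_\mu(1;q)\cdot E_\mu(gh;q).$$
The opposite inequality holds if $g$ and $h$ are countermonotone.
\end{thm}

At $q=1$ this is the inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG}.
Bj\"orner sorts the pairs of elements of $L$ by their meet and join, reduces to
a positive weight on a Boolean lattice, and runs an induction on the rank.
Christofides \cite{Chr} found a shorter route, which gives a more general
result: after the same sorting, a squaring argument reduces everything to the
four functions theorem of Ahlswede and Daykin \cite{AD}. The induction is then
contained in the proof of that theorem.

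We show that the four functions theorem can be dropped from this argument.
If a constant factor is carried through the squaring step, it comes out as its
own square root, so a trivial bound is all the input that is required.

The proof is in Section 2. Section 3 records the more general inequality that
it yields, and Section 4 compares it with earlier work.

\section{Proof of the $q$-FKG inequality}

We need two textbook properties of $L$. The first is the modular law
\begin{equation}\label{modular}
r(x)+r(y)=r(x\wedge y)+r(x\vee y).
\end{equation}
For the second, given $u\le v$, let $B(u,v)$ consist of those $x\in L$ for which
some $x'\in L$ satisfies $x\wedge x'=u$ and $x\vee x'=v$. Then $x'$ is unique,
$B(u,v)$ is a sublattice, and $x\mapsto x'$ is an involution of $B(u,v)$ with
\begin{equation}\label{demorgan}
(x\vee y)'=x'\wedge y',\qquad (x\wedge y)'=x'\vee y' .
\end{equation}
Both properties are evident when $L$ is written as the lattice of order ideals of
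a poset \cite[\S3.4]{EC1}, for then $r(x)=|x|$ and $x'=u\cup(v\setminus x)$.

\begin{proof}[Proof of Theorem \ref{qfkg}]
Call a quadruple $(\al,\be,\ga,\de)$ of functions $L\to\R^+$ {\em admissible} if
\begin{equation}\label{adm}
\al(x)\,\be(y)\le\ga(x\vee y)\,\de(x\wedge y)\qquad (x,y\in L).
\end{equation}
Write $\al(L)\defeq\sum_{x\in L}\al(x)$, and for $u\le v$ put
$$\pr{\al}{\be}\defeq
\sum_{\substack{(x,y)\in L\times L\\ x\wedge y=u,\ x\vee y=v}}\al(x)\be(y)
=\sum_{x\in B(u,v)}\al(x)\be(x').$$

\medskip\noindent
{\bf Claim.} {\em Every admissible quadruple satisfies
$\pr{\al}{\be}\le\pr{\ga}{\de}$ for all $u\le v$.}
\medskip

Keeping $L$ fixed, let $c\ge0$ be the least constant such that
\begin{equation}\label{local}
\pr{\al}{\be}\le c\,\pr{\ga}{\de}
\end{equation}
for {\em all} admissible quadruples and {\em all} $u\le v$. There is a least one,
because the valid constants form a closed set containing $|L|$. Indeed, by
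\eqref{adm} every term of $\pr{\al}{\be}$ is at most $\ga(v)\de(u)$, which is a
term of $\pr{\ga}{\de}$. Summing \eqref{local} over all $u\le v$, we find that
every admissible quadruple satisfies
\begin{equation}\label{global}
\al(L)\,\be(L)\le c\,\ga(L)\,\de(L).
\end{equation}

Now take any admissible quadruple and any $u\le v$. Define four functions on $L$
that vanish outside $B(u,v)$ and are given on $B(u,v)$ by
\begin{align*}
\wt\al(x)&\defeq\al(x)\be(x'), & \wt\ga(x)&\defeq\ga(x)\de(x'),\\
\wt\be(x)&\defeq\be(x)\al(x'), & \wt\de(x)&\defeq\de(x)\ga(x').
\end{align*}
They too form an admissible quadruple. Only $x,y\in B(u,v)$ need to be checked,
and for these \eqref{adm} and \eqref{demorgan} give
\begin{align*}
\wt\al(x)\,\wt\be(y)&=\al(x)\be(y)\cdot\al(y')\be(x')\\
&\le\ga(x\vee y)\,\de(x\wedge y)\cdot
     \ga\bigl((x\wedge y)'\bigr)\,\de\bigl((x\vee y)'\bigr)\\
&=\wt\ga(x\vee y)\,\wt\de(x\wedge y).
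\end{align*}
As $x\mapsto x'$ is an involution, $\wt\al(L)=\wt\be(L)=\pr{\al}{\be}$ and
$\wt\ga(L)=\wt\de(L)=\pr{\ga}{\de}$. So \eqref{global}, applied to the new
quadruple, reads
$$\pr{\al}{\be}^{\,2}\le c\,\pr{\ga}{\de}^{\,2}.$$
Thus $\sqrt c$ is also a valid constant in \eqref{local}. Minimality gives
$c\le\sqrt c$, that is, $c\le1$. This proves the Claim.

\medskip
By \eqref{modular}, any two functions $\al,\be$ satisfy
\begin{equation}\label{expand}
\sum_{x\in L}\al(x)q^{r(x)}\cdot\sum_{y\in L}\be(y)q^{r(y)}
=\sum_{u\le v}\pr{\al}{\be}\;q^{r(u)+r(v)} .
\end{equation}
If $g$ and $h$ are increasing, then $(g\mu,\,h\mu,\,gh\mu,\,\mu)$ is admissible.
If they are decreasing, then $(g\mu,\,h\mu,\,\mu,\,gh\mu)$ is admissible. In both
cases the Claim and \eqref{expand} give the theorem. If $g$ and $h$ are
countermonotone, apply the comonotone case to $g$ and $M-h$, where $M=\max h$,
and cancel $M\,E_\mu(1;q)\,E_\mu(g;q)$ from both sides.
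\end{proof}

\section{A more general inequality}

The Claim also gives the following result. For $\rho=r$ it is the theorem of
Christofides \cite{Chr}, which answered a question in \cite{Bjo}. The
multivariate form is due to Chan and Pak \cite[Theorem 6.1]{CP}.
For $a\in\N^m$ we write $\bq^a=q_1^{a_1}\cdots q_m^{a_m}$. For
$\cA,\cB\subseteq L$ we write $\cA\vee\cB$ and $\cA\wedge\cB$ for the sets of all
$x\vee y$ and of all $x\wedge y$ with $x\in\cA$, $y\in\cB$.

\begin{thm}\label{qad}
Suppose that $(\al,\be,\ga,\de)$ satisfies \eqref{adm}, and that
$\rho:L\to\N^m$ satisfies \eqref{modular} in place of $r$. Then for all
$\cA,\cB\subseteq L$,
$$\sum_{x\in\cA}\al(x)\bq^{\rho(x)}\cdot\sum_{x\in\cB}\be(x)\bq^{\rho(x)}
\ \ll\
\sum_{x\in\cA\vee\cB}\ga(x)\bq^{\rho(x)}\cdot
\sum_{x\in\cA\wedge\cB}\de(x)\bq^{\rho(x)} .$$
\end{thm}

\begin{proof}
Multiply $\al,\be,\ga,\de$ by the indicator functions of $\cA$, $\cB$,
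$\cA\vee\cB$ and $\cA\wedge\cB$, respectively. The quadruple remains admissible.
Now use the Claim, together with \eqref{expand} for $\bq^{\rho}$ in place of $q^r$.
\end{proof}

Setting every variable equal to $1$ gives the four functions theorem \cite{AD}.
Christofides points out that his argument does not reprove that theorem, since
it relies on it. Here it is a consequence.

\section{Remarks}

{\bf 1.} The Claim is a known inequality. As recounted in \cite[\S1.3]{CCPS}, it
was first obtained by Reuter \cite{Reu} and found again by Lov\'asz and Saks
\cite{LS}. Its Boolean form is also the central step of \cite[\S2]{Chr} and
\cite[\S6]{CP}.

The sorting of pairs by meet and join is taken from \cite{Bjo}, where the weight
$\mu(x)\mu(x')$ also appears. The products $\al(x)\be(x')$ and $\ga(x)\de(x')$ and
the squaring step are taken from \cite{Chr}; see \cite[Lemma 2.7]{Liu} for a
recent variant. In both of those papers the squaring step is applied to a four
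functions theorem that is quoted from the literature. What we add is the constant
$c$. The bound $c\le|L|$ and the implication
$\eqref{local}\Rightarrow\eqref{global}$ replace the whole proof of the quoted
theorem, both its one-dimensional case and its inductive step.

\medskip
{\bf 2.} One can also read the proof as establishing \eqref{local} successively
with the constants $|L|,\ |L|^{1/2},\ |L|^{1/4},\dots$. Removing a constant by
applying an inequality to products and then taking roots is a familiar device,
known as the tensor power trick \cite{Tao}. In the present case the products
live on $L$ itself, so the trivial bound does not grow.

\medskip
{\bf 3.} The passage from $\mu(x)$ to $\mu(x)\mu(x')$ is called {\em folding} in
probability, and the idea of iterating it is due to Gandolfi \cite{Gan}. He proves
the ordinary FKG inequality by following a tree of foldings to its limiting
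measures, giving these a random-cluster representation, and estimating the
error of the approximation. With four functions and a multiplicative constant,
there are no limiting measures to analyze and no errors to estimate.

\end{document}
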